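\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A short proof of non-Gibbsianness for Bernoulli lattice fields under removal of isolated sites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jahnel and K\"ulske proved that deleting the isolated sites of a Bernoulli field on $\Z^d$, $d\ge2$, produces a non-Gibbsian measure when the density $p<1$ is large. We give a short, self-contained proof. It rests on an identity which expresses one conditional probability of the thinned field, in any dimension, through the probability that the origin is vacant in a planar hard-core gas. An elementary count of circuits then gives the theorem for all $p\in(31/32,1)$ and all $d\ge2$. We also give a short proof of the complementary Gibbs property for $p<1/(2d)$.
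\end{abstract}

\smallskip
\noindent{\bf AMS 2000 subject classification:} primary: 60K35; secondary: 82B20

\bigskip
{\em Keywords: Gibbsianness, Bernoulli field, local thinning, two-layer representation, hard-core model, Peierls' argument}

\section{Introduction}
A local map can turn a Markov random field into a field whose conditional probabilities have no continuous version. This was first noticed for renormalization transformations \cite{GP79} and was developed systematically in \cite{EFS93}. The standard way to detect it is to fix the image, or \emph{second layer}, and to look for a phase transition among its preimages, the \emph{first layer}.

Jahnel and K\"ulske \cite{JK23} showed that the phenomenon occurs even when the first layer is i.i.d. Their map deletes the isolated occupied sites of a Bernoulli field on $\Z^d$. The image is Gibbsian at small density and, for $d\ge2$, non-Gibbsian at large density. Henning, K\"ulske and Schubert \cite{HKS23} obtained the same picture on trees with degrees bounded and at least three. On the line the image is always Gibbsian \cite{KS25}. The map that keeps only the isolated sites is studied in \cite{EJK22}.

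The proof of non-Gibbsianness in \cite{JK23} has two parts. The first is a Peierls argument in $\Z^d$ for the hidden hard-core gas. It uses thick contours, sorts their interior components by type, shifts those of the wrong type, and deals with the loss of connectivity that this causes. The second part transfers the phase transition to the image through a ratio of two conditional probabilities in a window of $3^d$ sites. This calls for a uniform lower bound on the denominators, which is worked out for trees in \cite{HKS23}.

\subsubsection*{Informal result: Five sites and one plane suffice}
Two observations shorten the argument.

First, we are free to choose the conditioning. An occupied region of the second layer forces the adjacent sites to be vacant in the first layer. We use this to confine the hidden gas to a planar diamond, whatever the dimension. A contour is then a single circuit that turns at every step. No interior types or case distinctions arise, and the threshold does not depend on $d$.

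Second, take as the window the origin and its four neighbors in the plane. If the second layer is empty on the rest of the diamond, then the first layer obeys the hard-core constraint everywhere in the diamond except at the origin, which is free. This gives the exact formula
\[
\text{Prob}(\text{the window is empty}\mid\text{conditioning})=\frac{1-p}{\text{Prob}(\text{the origin is vacant in the gas})}.
\]
For large $p$ the right-hand side oscillates with the parity of the radius of the diamond, and the theorem follows. Only one conditional probability and one site of the gas have to be estimated.

Several ingredients come from earlier work. Selecting a phase by the shape of the volume is the strategy of \cite{JK23}, and balls of even and odd radius are used for this in \cite{HKS23}. The formula above is a variant of the unfixing lemma of \cite{JK23}, which also exploits the central site of the window. The planar Peierls estimate is Dobrushin's shift argument \cite{Do68}, in a form close to those of \cite{GK04,BCGRT19}, and we prove it in full. Our contribution is the reduction to the plane and to a single probability. The only outside fact used in the main proof is the duality between minimal cuts and circuits in $\Z^2$.

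Section~\ref{Sec_Setting} contains the definitions and the statements, and Section~\ref{Sec_Proofs} contains the proofs.

\section{Setting and main results}\label{Sec_Setting}
We identify a configuration in $\Omega=\{0,1\}^{\Z^d}$ with its set of occupied sites. Let $\mu_p$ be the Bernoulli product measure of density $p$, and put
\[
T\omega:=\{x\in\omega\colon x\text{ has a nearest neighbor in }\omega\},\qquad \mu_p':=\mu_p\circ T^{-1}.
\]
The measure $\mu'_p$ lives on the set $\Omega':=T(\Omega)$ of configurations without isolated sites.

A \emph{specification} is a family of probability kernels $\gamma_\Lambda$, indexed by the finite sets $\Lambda\subset\Z^d$, such that $\gamma_\Lambda$ resamples the configuration in $\Lambda$ only, and $\gamma_{\Lambda'}\gamma_\Lambda=\gamma_{\Lambda'}$ for $\Lambda\subset\Lambda'$. We write $\gamma_\Lambda(\zeta|\xi)$ for the probability of the pattern $\zeta\subset\Lambda$ under the boundary condition $\xi$. It depends on $\xi$ only through $\xi\sm\Lambda$. The specification is \emph{quasilocal} if all the maps $\xi\mapsto\gamma_\Lambda(\zeta|\xi)$ are continuous in the product topology. It is a specification \emph{for} $\mu'_p$ if $\mu'_p\gamma_\Lambda=\mu'_p$ for all $\Lambda$, that is, if $\gamma_\Lambda$ is a version of the conditional law of $\mu'_p$ given the configuration outside $\Lambda$.

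The following is the main theorem of \cite{JK23}, with the explicit value $31/32$ in place of an unspecified threshold $p_c(d)<1$.

\begin{thm}[Non-Gibbsianness for large $p$]\label{thm_large}
Let $d\ge2$ and $31/32<p<1$. Then $\mu'_p$ has no quasilocal specification. This remains true if the kernels are only required to be defined and continuous on $\Omega'$.
\end{thm}

For completeness we also reprove the complementary result of \cite{JK23}. The two proofs are independent of each other.

\begin{thm}[Gibbsianness for small $p$]\label{thm_small}
Let $d\ge1$ and $0\le p<1/(2d)$. Then $\mu'_p$ has a quasilocal specification.
\end{thm}

\section{Proofs}\label{Sec_Proofs}
Let $\lambda:=p/(1-p)$, so that $1+\lambda=1/(1-p)$. A set of sites is \emph{independent} if it contains no two neighbors. For a finite set $S$, the \emph{hard-core measure} $\nu_S$ gives probability $\lambda^{|I|}/Z(S)$ to each independent set $I\subset S$, where $Z(S)$ is the normalizing constant. Thus
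\begin{equation}\label{eq_Z}
\mu_p(\omega\cap S\text{ is independent})=(1-p)^{|S|}Z(S),\qquad
\nu_S(x\notin I)=\frac{Z(S\sm\{x\})}{Z(S)}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm_large}: Non-Gibbsianness}
We consider the diamonds
\[
D_n:=\{x\in\Z^2\colon |x_1|+|x_2|\le n\},\qquad n\ge1.
\]
In Section~\ref{Sec_Pei} we show that $\nu_{D_n}(0\notin I)$ oscillates with $n$. In Section~\ref{Sec_Non} we show that a quasilocal specification would force it to converge.

\subsubsection{A planar Peierls argument for the first layer}\label{Sec_Pei}
This section takes place in $\Z^2$. The parity of a site $x$ is that of $x_1+x_2$. For a finite set $A$, let $\partial_-A$ be the set of sites in $A$ with a neighbor outside $A$, and $\partial_+A$ the set of sites outside $A$ with a neighbor in $A$. Let
\[
L(A):=A\sm(A+e_1)
\]
be the set of left endpoints of the maximal horizontal segments of $A$.

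\begin{lem}\label{lem_shift}
If all sites of $\partial_-A$ have the same parity, then
\[
\nu_A(I\cap\partial_-A=\emptyset)\le(1-p)^{|L(A)|}.
\]
\end{lem}

\begin{proof}
The set $L(A)\subset\partial_-A$ is independent, since its sites have the same parity. If $y\in A\sm\partial_-A$, then $y+e_1\in A$. Moreover, $y+e_1$ and its four neighbors lie in $A+e_1$, hence outside $L(A)$. So
\[
(I,J)\mapsto(I+e_1)\cup J,\qquad I\subset A\sm\partial_-A\text{ independent},\quad J\subset L(A),
\]
is an injection into the independent subsets of $A$, and the union is disjoint; see Figure~\ref{fig_shift}. Summing the weights gives $Z(A\sm\partial_-A)(1+\lambda)^{|L(A)|}\le Z(A)$, which is the claim.
\end{proof}

\begin{figure}[!htpb]
\centering
\begin{tikzpicture}[scale=0.6]
\foreach \s in {0,8}{
\begin{scope}[xshift=\s cm]
\draw[help lines] (-2,-2) grid (4,3);
\draw[blue,thick] (3.5,-0.5)--(3.5,0.5)--(2.5,0.5)--(2.5,1.5)--(1.5,1.5)
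--(1.5,2.5)--(0.5,2.5)--(0.5,1.5)--(-0.5,1.5)--(-0.5,0.5)--(-1.5,0.5)
--(-1.5,-0.5)--(-0.5,-0.5)--(-0.5,-1.5)--(0.5,-1.5)--(0.5,-0.5)
--(1.5,-0.5)--(1.5,-1.5)--(2.5,-1.5)--(2.5,-0.5)--cycle;
\end{scope}}
\foreach \x/\y in {0/0,2/0,1/1}{
\fill (\x,\y) circle (6pt);
\fill (\x+9,\y) circle (6pt);}
\foreach \x/\y in {1/2,0/1,-1/0,0/-1,2/-1}{
\draw[thick,fill=white] (\x+8,\y) circle (6pt);}
\draw[->,thick] (4.5,0.5)--(5.5,0.5);
\end{tikzpicture}
\caption{A set $A$ with $|L(A)|=5$, bounded by a circuit of length $20$. After the particles (black) are shifted, the sites of $L(A)$ (white) can be filled freely.}
\label{fig_shift}
\end{figure}

\begin{lem}\label{lem_Pei}
For $31/32<p<1$ there is $\eps=\eps(p)<1/2$ such that $\nu_{D_n}(0\notin I)$ is at most $\eps$ for all even $n$ and at least $1-\eps$ for all odd $n$.
\end{lem}

\begin{proof}
Let $K$ be the checkerboard of all sites with the parity of $n$. Call a site \emph{wrong} if it lies in $D_n$ and belongs to exactly one of $I$ and $K$. For either parity of $n$, we have to show that the origin is wrong with probability at most $\eps$.

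We first note that
\begin{equation}\label{eq_edge}
\text{if $x$ is wrong and its neighbor $y$ is not, then $x\in K$ and $x,y\notin I$.}
\end{equation}
Indeed, a wrong site $x\notin K$ is occupied and satisfies $|x_1|+|x_2|<n$, so all its neighbors are vacant sites of $D_n\cap K$ and are wrong. Hence $x\in K\sm I$. The site $y$ is neither in $K$ nor wrong, so it is not in $I$.

Suppose that the origin is wrong. Let $A$ be its connected component in the set of wrong sites, together with the finite components of the complement of that component. Every edge leaving $A$ is as in \eqref{eq_edge}. Therefore $I$ avoids $\partial_-A\cup\partial_+A$, and
\begin{equation}\label{eq_A}
0\in A\subset D_n,\qquad A\text{ and }\Z^2\sm A\text{ are connected},\qquad \partial_-A\subset K.
\end{equation}
Now fix any set $A$ satisfying \eqref{eq_A}. Given that $I$ avoids $\partial_+A$, the law of $I\cap A$ is $\nu_A$. By Lemma~\ref{lem_shift}, the probability that $I$ avoids $\partial_-A\cup\partial_+A$ is therefore at most $(1-p)^{|L(A)|}$.

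It remains to count the sets in \eqref{eq_A} with $|L(A)|=k$. We use planar duality \cite[Section~11.2]{Gr99}: if a nonempty finite set $A\subset\Z^2$ and its complement are both connected, then the dual edges separating them form a simple circuit, and $A$ is the set of sites inside it. Our circuit turns at every step, since two consecutive steps in the same direction would pass along two adjacent sites of $\partial_-A\subset K$. It has $2k$ vertical steps, one at each end of each maximal horizontal segment of $A$, and hence also $2k$ horizontal steps. It crosses the horizontal axis to the left of the origin and at some point $(j+\frac12,0)$ with $j\ge0$. This takes at least $2(j+1)$ horizontal steps, so $j<k$. Starting with the latter crossing, traversed upwards, there are two choices for each further step, and the last step is forced. So there are at most $k\,2^{4k-2}$ such sets.

Altogether, the origin is wrong with probability at most
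\[
\eps:=\sum_{k\ge1}k\,2^{4k-2}(1-p)^k=\frac{4(1-p)}{(1-16(1-p))^2}.
\]
The series is strictly increasing in $1-p$ and equals $1/2$ at $1-p=1/32$.
\end{proof}

\subsubsection{A non-removable discontinuity in the second layer}\label{Sec_Non}
We now regard $\Z^2$ as the plane $\Z^2\times\{0\}^{d-2}$ in $\Z^d$. The window is $D_1$. With $\dist$ the graph distance in $\Z^d$, put
\[
\eta_n:=\{x\in\Z^d\colon\dist(x,D_n)\ge2\},\qquad B_n:=\{x\in\Z^d\colon|x|_1\le n+2\},
\]
and let $C_n$ be the event that the second-layer configuration $\xi$ agrees with $\eta_n$ on $B_n\sm D_1$.

\begin{lem}\label{lem_id}
For all $0<p<1$ and $n\ge1$ we have $\mu_p'(C_n)>0$ and
\begin{equation}\label{eq_id}
\mu'_p(\xi\cap D_1=\emptyset\mid C_n)=\frac{1-p}{\nu_{D_n}(0\notin I)}.
\end{equation}
\end{lem}

\begin{proof}
Let $R$ be the set of sites at distance one from $D_n$, so that $B_n$ is the disjoint union of $D_n$, $R$ and $\eta_n\cap B_n$. Since
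\[
\dist(x,D_n)=(|x_1|+|x_2|-n)^++|x_3|+\dots+|x_d|,
\]
every site outside $D_n$ has a neighbor that is one unit further from $D_n$. Hence $T\eta_n=\eta_n$, and every site of $R$ has a neighbor in $\eta_n\cap B_n$. The event
\[
F:=\{\omega\colon\omega\cap R=\emptyset\text{ and }T\omega\supset\eta_n\cap B_n\}
\]
depends on finitely many sites, none of them in $D_n$. It contains $\eta_n$, so $\mu_p(F)>0$.

If $T\omega\in C_n$, then $\omega\in F$, because an occupied site of $R$ would have an occupied neighbor and would survive. For $\omega\in F$, the image $T\omega$ agrees with $\eta_n$ on $B_n\sm D_n$, and $T\omega\cap D_n$ consists of the endpoints of the edges contained in $\omega\cap D_n$. An edge of $D_n$ lies within $D_1$ if and only if it contains the origin. Therefore
\begin{align*}
T\omega\in C_n&\iff\omega\in F\text{ and }\omega\cap(D_n\sm\{0\})\text{ is independent},\\
T\omega\in C_n,\ T\omega\cap D_1=\emptyset&\iff\omega\in F\text{ and }\omega\cap D_n\text{ is independent}.
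\end{align*}
Both probabilities factorize, and $\mu_p(F)$ cancels in their quotient. By \eqref{eq_Z}, what remains is $(1-p)Z(D_n)/Z(D_n\sm\{0\})$, which is the right-hand side of \eqref{eq_id}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_large}]
Let $\eta:=\{x\in\Z^d\colon\dist(x,\Z^2)\ge2\}$, which is empty if $d=2$. Suppose that $\gamma'$ is a specification for $\mu_p'$ and that $g:=\gamma'_{D_1}(\emptyset|\cdot)$ is continuous at $\eta$. Since $C_n$ depends only on sites outside $D_1$,
\[
\mu'_p(\xi\cap D_1=\emptyset\mid C_n)=\int g(\xi\sm D_1)\,\mu'_p(\mathrm d\xi\mid C_n).
\]
For $\xi\in C_n$, the configuration $\xi\sm D_1$ agrees with $\eta$ on $\{|x|_1\le n\}$. So the right-hand side converges to $g(\eta)$. By Lemmas~\ref{lem_Pei} and~\ref{lem_id}, however, the left-hand side is at least $(1-p)/\eps$ for even $n$ and at most $(1-p)/(1-\eps)$ for odd $n$. As $\eps<1/2$, this is a contradiction.

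Only the values of $g$ on $\Omega'$ were used. Indeed, $\eta\in\Omega'$, and for $\xi\in C_n\cap\Omega'$ we have $\xi\sm D_1\in\Omega'$, because $\xi$ has no occupied site at distance one from $D_1$.
\end{proof}

\begin{rem}
The identity also converts known results on the hard-core model into better thresholds. Section~\ref{Sec_Non} holds verbatim with $\Z^2$ replaced by $\Z^m$, $2\le m\le d$, and $D_n$ by the $\ell^1$-ball in $\Z^m$. The measure $\nu_{D_n}$ is the hard-core measure with even or odd boundary condition, according to the parity of $n$. By monotonicity \cite{BS94}, $\nu_{D_n}(0\notin I)$ converges if and only if the model on $\Z^m$ has a unique Gibbs measure at activity $\lambda$. Non-uniqueness holds on $\Z^2$ for $\lambda>5.3506$ \cite{BCGRT19}, and on $\Z^d$ for $\lambda>C(\log d)/d$ with a universal constant $C$ \cite{HP26}. Hence $\mu'_p$ is non-Gibbsian whenever $d\ge2$ and $\min\{0.843,\,C(\log d)/d\}<p<1$.
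\end{rem}

\subsection{Proof of Theorem~\ref{thm_small}: Gibbsianness}
For $p=0$ the kernels that empty $\Lambda$ will do, so let $0<p<1/(2d)$. In place of Dobrushin's uniqueness theorem, which is used in \cite{JK23}, we use the standard vertex-deletion recursion for hard-core partition functions; see for example \cite{We06}. We write $\overline S$ for the union of a set $S\subset\Z^d$ and all its neighbors.

\subsubsection{Decay of influence in the first layer}
For finite $S\subset\Z^d$, let $r_x(S):=\log\bigl(Z(S)/Z(S\sm\{x\})\bigr)\ge0$.

\begin{lem}\label{lem_decay}
We have $r_x(S)\le\log(1+\lambda)$. If the finite sets $S$ and $S'$ agree at all sites within distance $n\ge0$ of $x$, then
\[
|r_x(S)-r_x(S')|\le(2dp)^n\log(1+\lambda).
\]
\end{lem}

\begin{proof}
If $x\notin S$, then $r_x(S)=r_x(S')=0$. Otherwise, let $y_1,\dots,y_{2d}$ be the neighbors of $x$ and put $S_i:=S\sm\{x,y_1,\dots,y_{i-1}\}$. From $Z(S)=Z(S\sm\{x\})+\lambda Z(S\sm\overline{\{x\}})$ we obtain, by telescoping,
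\[
r_x(S)=\log\Bigl(1+\lambda\exp\Bigl(-\sum_{i=1}^{2d}r_{y_i}(S_i)\Bigr)\Bigr).
\]
This gives the first bound and the case $n=0$ of the second. The map $t\mapsto\log(1+\lambda e^{-t})$ is $p$-Lipschitz on $[0,\infty)$, so the second bound follows by induction on $n$.
\end{proof}

\subsubsection{The specification and its quasilocality}
\begin{proof}[Proof of Theorem~\ref{thm_small}]
For finite $\Delta$, let $\mu'_\Delta$ be the law of $T(\omega\cap\Delta)$ under $\mu_p$, and put
\[
w_\Delta(\xi):=\lambda^{|\xi\cap\Delta|}Z(\Delta\sm\overline\xi),\qquad\xi\in\Omega.
\]
If $\xi\in\Omega'$ and $\xi\subset\Delta$, then $T(\omega\cap\Delta)=\xi$ exactly when $\omega\cap\Delta$ is the union of $\xi$ and an independent subset of $\Delta\sm\overline\xi$. Hence $\mu'_\Delta(\xi)=(1-p)^{|\Delta|}w_\Delta(\xi)$ for such $\xi$.

For finite $\Lambda$, $\zeta\subset\Lambda$ and $\xi\in\Omega$, write $\xi^\zeta:=\zeta\cup(\xi\sm\Lambda)$, and let $N(\zeta)$ be the number of isolated sites of $\xi^\zeta$ in $\overline\Lambda$. Let $\gamma^\Delta_\Lambda(\zeta|\xi)$ be proportional to $w_\Delta(\xi^\zeta)$ if $\zeta$ minimizes $N$, and zero otherwise. For fixed $\Delta$ these kernels form a specification. Indeed, $\zeta$ does not affect which sites outside $\overline\Lambda$ are isolated, so the kernels with weights $w_\Delta(\xi^\zeta)e^{-\beta N(\zeta)}$ are consistent, and ours are their limits as $\beta\uparrow\infty$. For $\xi\in\Omega'$, the minimizers are the patterns with $\xi^\zeta\in\Omega'$. Thus $\mu'_\Delta\gamma^\Delta_\Lambda=\mu'_\Delta$ whenever $\Lambda\subset\Delta$.

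Let $\Lambda\subset\Delta$ and $\overline\Lambda=\{x_1,\dots,x_m\}$. Deleting these sites one at a time gives
\[
w_\Delta(\xi^\zeta)=c\,\lambda^{|\zeta|}\exp\sum_{i=1}^m r_{x_i}\Bigl(\Delta\sm\bigl(\overline{\xi^\zeta}\cup\{x_1,\dots,x_{i-1}\}\bigr)\Bigr),
\]
where $c>0$ does not depend on $\zeta$. Each term of the sum is a local function of $\xi$. By Lemma~\ref{lem_decay}, it is uniformly bounded and converges uniformly in $\xi$ as $\Delta\uparrow\Z^d$. The set of minimizers of $N$ also depends locally on $\xi$. So $\gamma_\Lambda^\Delta(\zeta|\cdot)$ converges uniformly to a continuous function $\gamma'_\Lambda(\zeta|\cdot)$. Consistency involves only finite sums and passes to the limit. Finally, $\mu'_\Delta$ converges weakly to $\mu'_p$, so for every local function $f$,
\[
\mu'_p(\gamma'_\Lambda f)=\lim_{\Delta\uparrow\Z^d}\mu'_\Delta(\gamma^\Delta_\Lambda f)=\lim_{\Delta\uparrow\Z^d}\mu'_\Delta(f)=\mu'_p(f).
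\]
Hence $\gamma'$ is a quasilocal specification for $\mu'_p$.
\end{proof}

\end{document}
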